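# Exact free energy and equilibrium phases of the Random-Features Hopfield Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Random-Features Hopfield Model, $P$ patterns of length $N$ are built from $D$ hidden binary features through a random projection and a non-linearity. Its phase diagram has so far been derived with the replica-symmetric ansatz. We prove an exact formula for the free energy as $P,N,D\to\infty$ with fixed ratios, at every temperature and with no assumption on replica symmetry. The formula is a supremum, over retrieved patterns and features, of the known pressure of an orthogonally invariant spin glass in an explicit random field. It gives necessary and sufficient conditions for storage and for learning at equilibrium. For the sign non-linearity, both phases exist and they never overlap: storage requires $P/D<3/2$ and learning requires $P/D>3$.

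---

The Hopfield model [1] is the basic example of an associative memory in statistical physics. For independent patterns, its replica-symmetric (RS) phase diagram was computed in [2]. Later work introduced latent structure in the patterns, either linear [3] or non-linear, as in the hidden-manifold model [4].

Negri, Lauditi, Perugini, Lucibello and Malatesta [5] applied the Hebb rule to hidden-manifold patterns and called the result the Random-Features Hopfield Model (RFHM). They predicted that the network retrieves the patterns when there are few of them, and the hidden features when there are many. Mixtures of features were studied in [6]. Both works use the RS ansatz, and the negative entropy found in [5] shows that it is not exact.

Exact solutions have recently appeared for related models. Ali et al. [7] found the free energy for independent binary patterns, and a formula for Gaussian patterns was announced in [8]. Ising models with orthogonally invariant couplings were solved in [9]. These results do not cover the RFHM. Its pattern entries are dependent, its couplings are not orthogonally invariant, and a retrieved feature produces a field that is correlated with the couplings.

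In this work we solve the RFHM at equilibrium by reducing it to [9]. From [7] we take the idea of isolating the few large coordinates of the Hubbard–Stratonovich variable. We add three ingredients:

- a Gaussian equivalence theorem for the pressure with dependent pattern entries;
- a second cutoff, in latent space, which isolates the retrieved features;
- a duality that exchanges the correlated field for an independent Gaussian one.

**Model definition.** Let $F$ be a $D\times N$ matrix of independent uniform signs, whose rows $\mathbf f_k$ are the features. Let $C$ be an independent $P\times D$ standard Gaussian matrix with rows $c_\nu$. The patterns $\boldsymbol\xi_\nu$ are the rows of
$$\Xi=\sigma\big(CF/\sqrt D\big).$$
The function $\sigma$ acts entrywise and is odd, bounded and measurable. For a standard Gaussian $g$ put
$$\kappa_1=\mathbb E\,g\sigma(g),\qquad \kappa_2=\mathbb E\,\sigma(g)^2,\qquad \kappa_*^2=\kappa_2-\kappa_1^2,$$
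and assume $\kappa_1>0$. The case treated in [5] is $\sigma=\operatorname{sign}$, where $\kappa_1^2=2/\pi$ and $\kappa_2=1$.

We let $P/N\to\alpha>0$ and $D/N\to\alpha_D>0$, and write $\alpha_T=\alpha/\alpha_D$. The pattern and feature magnetizations of $s\in\{\pm1\}^N$ are $m_\nu=\boldsymbol\xi_\nu\cdot s/N$ and $\mu_k=\mathbf f_k\cdot s/N$. The pressure is
$$p_N=\frac1N\log 2^{-N}\sum_s\exp\Big(\frac{\beta}{2N}|\Xi s|^2\Big),$$
and $G_N$ is the corresponding Gibbs measure. Removing the self-couplings as in [5], the free energy per spin is $\alpha\kappa_2/2-(p_N+\log2)/\beta+o(1)$.

**Exact free energy.** We use the following result.

> **Theorem [9].** Let $U$ be Haar distributed on $O(N)$. Let $\Lambda_N$ be deterministic diagonal matrices whose spectral laws converge to a compactly supported law, with extreme eigenvalues converging to its edges. Let $h^N\in\mathbb R^N$ be deterministic, with empirical laws converging in the Wasserstein distance $W_1$. Then
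> $$\frac1N\log 2^{-N}\sum_s\exp\big(\tfrac12 s\cdot U^\top\Lambda_NUs+h^N\cdot s\big)$$
> converges to a limit that depends only on the two limiting laws.

Ref. [9] expresses this limit as a Parisi-type variational problem. Our proofs need only its existence.

Let $G$ ($D\times N$) and $W$ ($P\times N$) be further independent standard Gaussian matrices, and set
$$X=\big(\kappa_1CG/\sqrt D+\kappa_*W\big)/\sqrt N .$$
Given $C$, the matrix $X$ has the law of $T^{1/2}Z/\sqrt N$, with $Z$ standard Gaussian and $T=\kappa_*^2I+\kappa_1^2CC^\top/D$. So $X^\top X$ is orthogonally invariant. It has a compactly supported limiting spectral law $\varrho$ and no outliers [10]. For an integrable random variable $h$ with independent copies $h_i$, the theorem therefore defines
$$\mathcal P(h)=\lim_{N\to\infty}\frac1N\,\mathbb E\log2^{-N}\sum_s\exp\Big(\frac\beta2|Xs|^2+\beta\sum_ih_is_i\Big).$$

For $0\le t\le\sqrt{\alpha_T}$ put
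$$A=\kappa_1\sqrt{\alpha_T-t^2},\qquad B=\kappa_*^2+\kappa_1^2(1+t)^2,\qquad \lambda_0=\kappa_*^2+\kappa_1^2(1+\sqrt{\alpha_T})^2 .$$
Let $f_k$ be uniform signs and $v_\nu,g$ standard Gaussians, all independent. For $\psi\in\mathbb R^L$ and $e\in\mathbb R^{K+L}$ define
$$h=\sum_{\nu\le L}\psi_\nu\,\sigma(v_\nu)+A\Big(\sum_{k\le K}e_kf_k+\sum_{\nu\le L}e_{K+\nu}v_\nu\Big)+\sqrt B\,|e|\,g .\tag{1}$$

**Theorem 1.** *For all $\alpha,\alpha_D,\beta>0$, $p_N$ converges in probability and in mean to*
$$p=\sup_{K,L\ge0}p_{K,L},\qquad p_{K,L}=\sup_{\psi,e,t}\Big\{\mathcal P(h)-\frac\beta2\big(|\psi|^2+|e|^2\big)\Big\}.\tag{2}$$

Here $K$ counts retrieved features and $L$ counts retrieved patterns. A retrieved pattern acts both directly and through its pre-activation $v_\nu$. The single parameter $t$ accounts for all correlations between these fields and the couplings. The proof is in Appendices A–C.

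**Feature retrieval.** Let $p_{\rm patt}=\sup_Lp_{0,L}$ be the value of (2) with no retrieved feature. It is exactly the pressure of the configurations that are nearly orthogonal to every feature.

**Theorem 2a.** *For each $\eta>0$ and all sufficiently small $\delta>0$, with probability tending to one,*
$$\Big|\frac1N\log G_N\big(\max_k|\mu_k|\le\delta\big)-(p_{\rm patt}-p)\Big|\le\eta .$$

So the Gibbs measure concentrates exponentially on configurations with a macroscopic feature magnetization if and only if $p>p_{\rm patt}$. We call this region the equilibrium *learning phase*.

**Pattern retrieval.** In the same way, let $p_{\rm feat}=\sup_Kp_{K,0}$.

**Theorem 2b.** *The statement of Theorem 2a holds with $\max_\nu|m_\nu|$ in place of $\max_k|\mu_k|$ and $p_{\rm feat}$ in place of $p_{\rm patt}$.*

The equilibrium *storage phase* is therefore the region $p>p_{\rm feat}$. Both statements are proved in Appendix D.

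**Learning transition.** For $\sigma=\operatorname{sign}$ we can locate these regions without evaluating $\mathcal P$. Define
$$\Delta_{\rm patt}=\alpha+1-\Big(\sqrt\alpha+\kappa_1\sqrt{\alpha_T}+\sqrt{2\lambda_0/\pi}\Big)^2,$$
$$\Delta_{\rm feat}=\alpha+\kappa_1^2\alpha_T-\Big(\sqrt\alpha+\kappa_*+\sqrt{2\lambda_0/\pi}\Big)^2 .$$

**Theorem 3.** *Let $\sigma=\operatorname{sign}$. For all $\alpha,\alpha_D,\beta>0$:*

1. *If $\alpha_T\le3$, then $p=p_{\rm patt}$. If $\alpha_T\ge3/2$, then $p=p_{\rm feat}$. If both hold, then $p=\mathcal P(0)$.*
2. *We have $p-p_{\rm feat}\ge\beta\Delta_{\rm patt}/2-\log2$ and $p-p_{\rm patt}\ge\beta\Delta_{\rm feat}/2-\log2$.*

The proof is in Appendix E. At fixed $\alpha_D$, $\Delta_{\rm patt}\to1-2/\pi$ as $\alpha\to0$. As $\alpha\to\infty$,
$$\Delta_{\rm feat}/\alpha_T\to\frac4\pi\Big(\frac12-\frac1\pi-\sqrt{\alpha_D}\Big).$$
Hence for $\alpha_D<(1/2-1/\pi)^2\approx0.033$ and $\beta\ge4$, increasing the number of examples takes the model through three regimes:

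- storage, at small $\alpha$;
- neither storage nor learning, for $\frac32\alpha_D\le\alpha\le3\alpha_D$;
- learning, at large $\alpha$.

This is the order predicted in [5]. A ground state has Gibbs weight at least $2^{-N}$. Taking $\beta$ large, it follows that if $\Delta_{\rm feat}>0$, then with high probability every ground state has a macroscopic overlap with a feature.

The lines drawn in [5] are spinodals, where metastable retrieval states disappear. Our theorems determine the equilibrium boundaries and do not locate the spinodals. That would require the pressure at fixed magnetization, which we leave open. The numerical constants in Theorem 3 are not claimed to be sharp.

## Appendix A: Preliminaries

We write $\|\cdot\|$ for the operator norm, $[n]=\{1,\dots,n\}$, and "w.h.p." for "with probability tending to one". Constants $M$ do not depend on $N$. In Appendices A, B and D they depend on $K,L,\varepsilon,\eta,\delta$ only as shown by subscripts.

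### 1. Restricted pressures

Let $\gamma=\mathcal N(0,I_P/N)$. For a $P\times N$ matrix $Y$, a set $\mathcal A\subset\mathbb R^P$ and a nonzero weight $\zeta\ge0$ on the cube, put
$$p_\zeta(Y;\mathcal A)=\frac1N\log\sum_s\zeta(s)\int_{\mathcal A}e^{\sqrt\beta\,y\cdot Ys}\,\gamma(dy).$$
We omit $\mathcal A$ when it is $\mathbb R^P$, and $\zeta$ when it is uniform. Thus $p_N=p(\Xi)$. Let $\mathcal B=\{|y|\le R\}$. We use four facts repeatedly.

**(F1)** Given $s$, the law of $y$ is $\mathcal N(\sqrt\beta\,Ys/N,I/N)$. If $\|Y\|\le M\sqrt N$ and $R$ is large, then $p_\zeta(Y)-p_\zeta(Y;\mathcal B)\to0$.

**(F2)** For $\mathcal A\subset\mathcal B$, we have $|p_\zeta(Y;\mathcal A)-p_\zeta(Y';\mathcal A)|\le\sqrt\beta R\,\|Y-Y'\|/\sqrt N$.

**(F3)** Suppose $\mathcal A\subset\mathcal B$ is fixed and $Y$ is an $O(1)$-Lipschitz function of standard Gaussians. By (F2), $p_\zeta(Y;\mathcal A)$ deviates from its mean by more than $a$ with probability at most $2e^{-Na^2/M}$. This allows union bounds over polynomially many sets.

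**(F4)** All our sets $\mathcal A\subset\mathcal B$ have $\gamma(\mathcal A)\ge1/2$. For normalized $\zeta$, (F2) bounds $|p_\zeta(Y;\mathcal A)|$ by $\sqrt\beta R\|Y\|/\sqrt N+o(1)$. Events of vanishing probability can therefore be discarded in expectations.

### 2. Size of the field

Direct computation gives
$$\lambda_0-A^2-B=2\kappa_1^2(\sqrt{\alpha_T}-t),\qquad A^2\le2\kappa_1^2\sqrt{\alpha_T}\,(\sqrt{\alpha_T}-t).\tag{A1}$$
Since $\lambda_0-\kappa_2\ge2\kappa_1^2\sqrt{\alpha_T}$, we get $(\lambda_0-\kappa_2)(\lambda_0-A^2-B)\ge\kappa_1^2A^2$. Therefore
$$\mathbb Eh^2=\kappa_2|\psi|^2+2\kappa_1A\sum_\nu\psi_\nu e_{K+\nu}+(A^2+B)|e|^2\le\lambda_0\big(|\psi|^2+|e|^2\big).\tag{A2}$$
Also $|\mathcal P(h)-\mathcal P(h')|\le\beta\,\mathbb E|h-h'|$. So the supremum in (2) can be restricted to $|\psi|^2+|e|^2\le4\lambda_0$.

### 3. Smoothing the non-linearity

Let $Q=F^\top F/D$, which has unit diagonal. Outside an event of exponentially small probability, $\|Q\|\le\bar\lambda$ for a constant $\bar\lambda$. If $v\sim\mathcal N(0,Q)$ and $\phi_i\ge0$, the inequality of [11] states that
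$$\mathbb E\prod_i\phi_i(v_i)\le\prod_i\big(\mathbb E\phi_i(g)^{\bar\lambda}\big)^{1/\bar\lambda}.$$
Hence any function $\chi$ with $\mathbb Ee^{a\chi(g)}\le e^{\vartheta a^2/2}$ for all real $a$ satisfies
$$\mathbb E\big[e^{b\cdot\chi(v)}\,\big|\,F\big]\le e^{\bar\lambda\vartheta|b|^2/2}\qquad(b\in\mathbb R^N).\tag{A3}$$
The rows of $CF/\sqrt D$ are independent copies of $v$ given $F$. A net argument then gives $\|\chi(CF/\sqrt D)\|\le M\sqrt{\vartheta N}$ outside an event of exponentially small probability.

With $\chi=\sigma$ this bounds $\|\Xi\|$. Since also $0\le p_N\le MN$, convergence of $p_N$ in probability implies convergence in mean.

Now take $\chi=\sigma-\tilde\sigma$, with $\tilde\sigma$ a symmetric mollification of $\sigma$. Then $\vartheta\to0$ as $\mathbb E\chi(g)^2\to0$. To see this, bound $\log\mathbb E\cosh(a\chi)$ by $|a|\sup|\chi|$ for large $a$, and use Taylor's formula for bounded $a$. By (F2), smoothing changes all restricted pressures by an arbitrarily small amount.

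The values $p_{K,L}$ also change by a small amount, uniformly in $K$ and $L$. Indeed, $X$ is Lipschitz in $(\kappa_1,\kappa_*)$, and $h$ changes little in $L^2$ on the bounded parameter set. We may therefore assume that $\sigma'$ and $\sigma''$ are bounded.

## Appendix B: Gaussian Equivalence Theorem

Gaussian equivalence is known for supervised learning with random features [4,12]. Here it holds only after finitely many patterns and features are set aside. Both replacements below use interpolation with a Stein kernel, a technique applied to spin glasses in [13].

### 1. Replacing the patterns

Let $\Xi^L$ have the same first $L$ rows as $\Xi$, and rows $\kappa_1F^\top c_\nu/\sqrt D+\kappa_*w_\nu$ for $\nu>L$, where $w_\nu$ is a row of $W$. The radius $R$ in (F1) can be chosen independently of $L$. Put
$$\mathcal A_{S,\varepsilon}=\{y\in\mathcal B:\ |y_\nu|\le\varepsilon\text{ for }\nu\notin S\}.$$

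**Lemma 1.** *Let $\zeta$ depend only on $F$. For fixed $L$ and $\varepsilon$, w.h.p.*
$$|p_\zeta(\Xi;\mathcal A_{[L],\varepsilon})-p_\zeta(\Xi^L)|\le M\varepsilon.\tag{B1}$$
*If $L\ge R^2/\varepsilon^2$, then w.h.p. also*
$$|p_\zeta(\Xi)-p_\zeta(\Xi^L)|\le M\varepsilon.\tag{B2}$$

*Proof.* Condition on $F$ with $\|Q\|\le\bar\lambda$ and $\max_{i\ne j}|Q_{ij}|\le N^{-2/5}$, which holds w.h.p. The new rows are Gaussian with covariance $\Sigma=\kappa_*^2I+\kappa_1^2Q$.

For a true row $\xi=\sigma(v)$ and smooth $\phi$, the Gaussian covariance formula gives
$$\mathbb E\,\xi_i\phi(\xi)=\sum_j\mathbb E\,\Theta_{ij}\,\partial_j\phi(\xi),\qquad\Theta_{ij}=\bar\sigma(v_i)\,Q_{ij}\,\sigma'(v_j).\tag{B3}$$
Here $\bar\sigma(x)=\int_0^1\mathbb E\sigma'(ax+\sqrt{1-a^2}\,g)\,da$ is bounded and Lipschitz. In particular $\mathbb E\Theta$ is the covariance of $\xi$. Since $\sigma$ is odd, the Hermite expansion shows that $\mathbb E\Theta-\Sigma$ has zero diagonal and entries bounded by $\kappa_*^2|Q_{ij}|^3$. Thus $\|\mathbb E\Theta-\Sigma\|=O(N^{-1/5})$.

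Replace each row $\nu>L$ by $\sqrt\tau\,\boldsymbol\xi_\nu+\sqrt{1-\tau}\,\tilde{\boldsymbol\xi}_\nu$, with independent $\tilde{\boldsymbol\xi}_\nu\sim\mathcal N(0,\Sigma)$. Let $\Phi(\tau)$ be the conditional mean of the pressure restricted to $\mathcal A_{[L],\varepsilon}$. By (B3),
$$\Phi'(\tau)=\frac\beta2\sum_{\nu>L}\mathbb E\big\langle y_\nu^2\,d_\nu(s,s)-y_\nu y'_\nu\,d_\nu(s,s')\big\rangle,\qquad d_\nu(s,s')=\frac{s\cdot(\Theta^\nu-\Sigma)s'}N,$$
where $(s,y)$ and $(s',y')$ are two replicas.

The means $\mathbb Ed_\nu$ contribute at most $\beta R^2\|\mathbb E\Theta-\Sigma\|=o(1)$. Let $\bar d_\nu=d_\nu-\mathbb Ed_\nu$. For fixed $s,s'$, the gradient of $s\cdot\Theta s'$ in $v$ has norm at most $M\|Q\|\sqrt N$. So $\bar d_\nu$ is an $M/\sqrt N$-Lipschitz function of $c_\nu$.

By the Poincaré inequality, the Euclidean norm of the vector $\bar d=(\bar d_\nu)_\nu$ has mean at most $M$. This norm is itself $M/\sqrt N$-Lipschitz in $C$. Gaussian concentration and a union bound over the $4^N$ pairs give
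$$\mathbb E\max_{s,s'}|\bar d(s,s')|\le M .$$
On $\mathcal A_{[L],\varepsilon}$ we have $|\sum_{\nu>L}y_\nu y'_\nu\bar d_\nu|\le\varepsilon R|\bar d|$. Hence $|\Phi'|\le M\varepsilon+o(1)$. By (F3), the restricted pressures of $\Xi$ and $\Xi^L$ differ by at most $M\varepsilon$ w.h.p.

To remove the cutoff for $\Xi^L$, mix its last $P-L$ rows by an independent Haar rotation. This preserves the law of $\Xi^L$ and rotates $(y_\nu)_{\nu>L}$. For each $y\in\mathcal B$, the rotated vector has a coordinate larger than $\varepsilon$ with probability at most $2Pe^{-(P-L)\varepsilon^2/2R^2}$. So w.h.p. $\mathcal A_{[L],\varepsilon}$ carries at least half of the Gibbs mass of $\mathcal B$. This proves (B1).

If $L\ge R^2/\varepsilon^2$, the sets $\mathcal A_{S,\varepsilon}$ with $|S|=L$ cover $\mathcal B$. There are polynomially many of them, and their pressures have the same conditional law. Now (F1), (F3) and (B1) give (B2). ∎

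### 2. Replacing the features

Fix $L$, and allow $R$ to depend on it. Write $\Xi^L=Y(F)$, and use the same formula for any real $D\times N$ matrix $F$. Then
$$y\cdot Y(F)s=\kappa_1\,z\cdot Fs+\kappa_*\sum_{\nu>L}y_\nu\,w_\nu\cdot s+\sum_{\nu\le L}y_\nu\sum_i\sigma(v_{\nu i})s_i,\tag{B4}$$
where $v_{\nu i}=(CF)_{\nu i}/\sqrt D$ and $z=\sum_{\nu>L}y_\nu c_\nu/\sqrt D$.

We work on the event $\|C\|,\|W\|\le M\sqrt N$ and $\max|c_{\nu k}|\le\log N$. On it, $|z|\le R'$ for $y\in\mathcal B$, with $R'$ a constant. The map $Y$ is $M_L$-Lipschitz in $F$, in both the operator and the Frobenius norm. Put
$$\mathcal A'_{S,\varepsilon}=\{y\in\mathcal B:\ |z_k|\le\varepsilon\text{ for }k\notin S\}.$$
Let $F^S$ keep the rows of $F$ in $S$ and have independent standard Gaussian rows elsewhere. Set $q_N=\mathbb E\,p(Y(F^{[K]});\mathcal B)$.

**Lemma 2.** *For fixed $K$, $\varepsilon$ and small $\eta$, w.h.p.*
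$$p(\Xi^L;\mathcal A'_{[K],\varepsilon})\ge q_N-M_L\eta-M_{L,\eta}\varepsilon.\tag{B5}$$
*If $K\ge R'^2/\varepsilon^2$, then w.h.p. also*
$$p(\Xi^L)\le q_N+M_L\eta+M_{L,\eta}\varepsilon.\tag{B6}$$

*Proof.* Write $F=\operatorname{sign}(\tilde G)$ with $\tilde G$ Gaussian. Choose $\chi$ smooth, odd and bounded, with bounded derivative, such that $\mathbb E\chi(g)^2=1$ and $\mathbb E(\chi(g)-\operatorname{sign}g)^2\le\eta^2$. Then $\|F-\chi(\tilde G)\|\le M\eta\sqrt N$ w.h.p. and in mean [10]. By (F2), switching between $F$ and $\chi(\tilde G)$ in any set of rows costs at most $M_L\eta$.

Condition on $C$ and $W$, and restrict to $\mathcal A'_{S,\varepsilon}$. In the rows $k\notin S$, interpolate between $\chi(\tilde G)$ and an independent Gaussian matrix, with weights $\sqrt\tau$ and $\sqrt{1-\tau}$. The one-dimensional form of (B3) gives independent bounded Stein kernels $\Theta_{ki}$ of mean one. If $\mathcal Z$ is the restricted partition function, the derivative of the mean pressure is
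$$\frac1{2N}\sum_{k\notin S}\sum_i\mathbb E\,(\Theta_{ki}-1)\,\frac{\partial^2\log\mathcal Z}{\partial F_{ki}^2}.\tag{B7}$$
The first two derivatives of (B4) with respect to $F_{ki}$ are
$$s_i\Big(\kappa_1z_k+\sum_{\nu\le L}\frac{c_{\nu k}}{\sqrt D}\,y_\nu\sigma'(v_{\nu i})\Big),\qquad s_i\sum_{\nu\le L}\frac{c_{\nu k}^2}{D}\,y_\nu\sigma''(v_{\nu i}).$$
So the second derivative in (B7) is a two-replica Gibbs average of $O((L+1)^2)$ products $a_kb_i$.

In each product $|b_i|\le M_L$, and $a$ is the entrywise product of two vectors among $z$, $z'$ and $c_\nu/\sqrt D$. On $k\notin S$ these vectors have entries at most $\varepsilon$ and norm at most $M_L$. Hence $|a|\le M_L\varepsilon$, and each product contributes at most $M_L\varepsilon\sqrt N\,\|(\Theta_{ki}-1)_{k,i}\|$ to the double sum. This operator norm has mean at most $M_\eta\sqrt N$. Therefore (B7) is at most $M_{L,\eta}\varepsilon$ in absolute value, uniformly in $S$.

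For (B5), take $S=[K]$ and use (F3). It remains to remove the cutoff for $F^{[K]}$. Apply a Haar rotation to the latent indices $k>K$ of both $C$ and $F^{[K]}$. This preserves their joint law, leaves $Y$ unchanged, and rotates $(z_k)_{k>K}$. The cutoff is then removed as in Lemma 1.

For (B6), the sets $\mathcal A'_{S,\varepsilon}$ with $|S|=K$ cover $\mathcal B$. Use (F3) in $\tilde G$, interpolate for each $S$, and drop the cutoff. W.h.p. this gives
$$p(\Xi^L)\le\max_{|S|=K}\mathbb E\big[p(Y(F^S);\mathcal B)\,\big|\,C,W\big]+M_L\eta+M_{L,\eta}\varepsilon .$$
Each conditional mean is an $O(N^{-1/2})$-Lipschitz function of $(C,W)$. By exchangeability of the latent indices, each has expectation $q_N$. A final union bound proves (B6). ∎

## Appendix C: Retrieval of finitely many features and patterns

We now show that $q_N\to p_{K,L}$. In this appendix, constants may depend on $K$ and $L$.

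### 1. Isolating the retrieved vectors

The vectors $c_\nu/\sqrt D$ with $\nu\le L$ are, w.h.p., within $o(1)$ of an orthonormal family supported on the indices $k>K$. Given these vectors, rotate the indices $k>K$ so that this family becomes the basis vectors $K+1,\dots,K+L$. Then $v_\nu$ equals row $K+\nu$ of $F^{[K]}$, up to an error of norm $o(\sqrt N)$. This error is negligible by (F2).

Call the first $n=K+L$ rows $\varphi_1,\dots,\varphi_n$. The first $K$ are binary and the others are Gaussian. In this appendix put $\mu_j=\varphi_j\cdot s/N$ and $m_\nu=\sigma(\varphi_{K+\nu})\cdot s/N$. The Gibbs exponent becomes $\beta N$ times
$$\frac1{2N}\Big|Xs+\sqrt{a_0}\sum_{j\le n}\mu_j(s)\,b_j\Big|^2+\frac12|m(s)|^2+o(1),\qquad a_0=\frac{\kappa_1^2}{\alpha_D}.\tag{C1}$$
The $b_j$ are standard Gaussian columns of $C$, and $X$, the $b_j$ and the $\varphi_j$ are independent. The dimensions of $X$ have changed by $O(1)$, which does not affect $\varrho$ or $\mathcal P$.

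The cross term in (C1) is a field in the direction $X^\top b_j$. It is correlated with the couplings, so the theorem of [9] does not apply to it.

### 2. Averaging over the eigenvectors

The next lemma shows that a field acts only through a maximization on a sphere. Its proof slices the configurations along the field, a device also used in [14].

**Lemma 3.** *Let $\Lambda$ be diagonal with $\|\Lambda\|\le M$, let $U$ be Haar, and put $\hat s=Us/\sqrt N$. Let $\zeta$ be a nonzero weight and $\delta>0$. There is a function $\Psi$ on $[0,1]$, not depending on $w$, such that for each $w\in\mathbb R^N$ with $|w|\le M$, w.h.p.*
$$\frac1N\log\sum_s\zeta(s)\,e^{\beta N(\hat s\cdot\Lambda\hat s/2+w\cdot\hat s)}=\max_{0\le r\le1}\big\{\beta E_w(r)+\Psi(r)\big\}+O(\delta).$$
*Here $E_w(r)=\max_{|a|=r}(a\cdot\Lambda a/2+w\cdot a)$. The estimates are uniform in $\Lambda,\zeta,w$.*

*Proof.* Round the eigenvalues to multiples of $\delta$. This costs $O(\delta)$ and leaves $O(1/\delta)$ distinct values $\lambda_j$. Rotations within eigenspaces preserve the law of $U$. So we may assume $w=\sum_jw_jo_j$, with $w_j\ge0$ and one fixed unit eigenvector $o_j$ for each $\lambda_j$.

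Let $a(s)=(o_j\cdot\hat s)_j$, and let $\hat s_\perp$ be the part of $\hat s$ orthogonal to all the $o_j$. The exponent is $\beta N$ times
$$E(a(s))+\tfrac12\hat s_\perp\cdot\Lambda\hat s_\perp,\qquad E(a)=\sum_j\big(\tfrac12\lambda_ja_j^2+w_ja_j\big).$$
The function $E$ is $3M$-Lipschitz on the unit ball. Hence $E(a(s))=\max_{|a|\le1}\{E(a)-3M|a-a(s)|\}$. Define
$$\Psi(a)=\frac1N\,\mathbb E\log\sum_s\zeta(s)\exp\Big[\beta N\Big(\tfrac12\hat s_\perp\cdot\Lambda\hat s_\perp-3M|a-a(s)|\Big)\Big].$$
Rotations within the span of the $o_j$ preserve the law of $U$ and fix $\hat s_\perp$. So $\Psi$ depends only on $|a|$.

The normalized logarithm in this definition is $O(1)$-Lipschitz in $U$, so it concentrates on each component of $O(N)$. It has the same law on both components, because a reflection along an eigenvector orthogonal to all the $o_j$ leaves it unchanged.

A finite $\delta$-net of the unit ball now shows that the pressure is $\max_a\{\beta E(a)+\Psi(|a|)\}+O(\delta)$. Finally, $\max_{|a|=r}E(a)=E_w(r)$, since within each eigenspace it is optimal to align with $o_j$. ∎

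### 3. Saddle-point equations

Let $\lambda_+$ be the upper edge of $\varrho$. For $\omega>\lambda_+$ define
$$x(\omega)=\int\frac{\varrho(d\lambda)}{\omega-\lambda},\qquad\Gamma(\omega)=\alpha+\int\frac{\lambda\,\varrho(d\lambda)}{\omega-\lambda}.$$
Both functions are convex and decreasing, and $0<\Gamma'/x'\le\lambda_+$.

Lagrange duality for a quadratic function on a sphere gives
$$2E_w(r)=\inf_{\omega>\lambda_{\max}(\Lambda)}\big\{\omega r^2+w\cdot(\omega-\Lambda)^{-1}w\big\}.$$
Restricting such an infimum to values of $\omega$ at distance at least $\delta$ above its lower endpoint changes it by at most $\delta$. So the law of large numbers applies, uniformly in $r\in[0,1]$.

For the first term of (C1) at fixed $\mu$, constant part included, the spherical maximum converges to
$$\mathcal E_\mu(r)=\tfrac12\inf_{\omega>\lambda_+}\{\omega r^2+a_0|\mu|^2\Gamma(\omega)\}.$$
For $|Xs|^2/2N$ with an independent Gaussian field of variance $\tau$, it converges to
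$$\mathcal F_\tau(r)=\tfrac12\inf_{\omega>\lambda_+}\{\omega r^2+\tau x(\omega)\}.$$

**Lemma 4.** *For all $\mu\in\mathbb R^n$ and $r\in[0,1]$,*
$$\mathcal E_\mu(r)=\sup_{e,t}\Big\{\mathcal F_{B|e|^2}(r)+A\,e\cdot\mu-\tfrac12|e|^2\Big\}.$$
*The supremum can be restricted to $|e|\le M|\mu|$.*

*Proof.* Let $H$ be the limiting spectral law of $T$. For large $\omega$, Silverstein's equation [10] reads
$$\omega=\frac1x+\alpha\int\frac{\ell\,H(d\ell)}{1-\ell x}.$$
Since $\Gamma=\alpha-1+\omega x$, this gives $\Gamma=\alpha\int H(d\ell)/(1-\ell x)$.

The law $H$ is the image under $\ell\mapsto\kappa_*^2+\kappa_1^2\ell$ of the Marchenko–Pastur law of ratio $\alpha_T$. The moment series $\mathsf M(y)$ of the latter satisfies $(\mathsf M-1)(1-\alpha_Ty\mathsf M)=y\mathsf M$. Substitute $y=\kappa_1^2x/(1-\kappa_*^2x)$ and $\mathsf M=(1-\kappa_*^2x)\Gamma/\alpha$. With $u=a_0x\Gamma$, we obtain
$$(\Gamma-\alpha-\kappa_*^2x\Gamma)(1-u)=\alpha_Du.\tag{C2}$$
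By analyticity this holds for all $\omega>\lambda_+$. The right side is positive and $u\to0$ at infinity, so $0<u<1$ throughout. Rearranging (C2) gives, for every $t$,
$$\Gamma\,(1-Bx)-\frac{A^2}{a_0}=\alpha_D\,\frac{\big(u-t(1-u)\big)^2}{1-u}\ \ge0.\tag{C3}$$
It follows that
$$B|e|^2x+2A\,e\cdot\mu-|e|^2\le a_0|\mu|^2\Gamma\tag{C4}$$
for all $\omega,e,t$. Hence the supremum is at most $\mathcal E_\mu(r)$.

For the converse let $r>0$, and restrict both infima to $\omega\ge\lambda_++\delta$. Let $\omega_*$ minimize $\omega r^2+a_0|\mu|^2\Gamma$, and take $t=u/(1-u)$ at $\omega_*$. Reading $A^2$ as $\kappa_1^2(\alpha_T-t^2)$, the identity (C3) holds for this $t$ as well.

As a function of $\omega$, (C3) is nonnegative and vanishes at $\omega_*$. Its derivative therefore vanishes there:
$$\Gamma'(1-Bx)=B\Gamma x' .$$
This forces $1-Bx>0$, and then (C3) gives $t<\sqrt{\alpha_T}$.

Choose $e=A\mu/(1-Bx)$, evaluated at $\omega_*$. Then (C4) is an equality at $\omega_*$, and
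$$B|e|^2=a_0|\mu|^2\,\Gamma'/x' .$$
So the convex function $\omega r^2+B|e|^2x$ has the same derivative at $\omega_*$ as $\omega r^2+a_0|\mu|^2\Gamma$. It is therefore also minimized at $\omega_*$, and the two sides of the lemma agree. Moreover $|e|^2\le a_0\lambda_+|\mu|^2/\kappa_2$. Let $\delta\to0$, and extend to $r=0$ by continuity. ∎

As a check, (C2) is the equation that the zero-temperature RS solution of [5] gives for $\Gamma=\alpha/(1-\delta Q)$, with $x=\delta q$. The optimal field $Ae=a_0\Gamma\mu$ is then the conjugate parameter $\hat\mu$ of that paper.

### 4. Expression of the free energy

Condition on the $\varphi_j$. Divide the cube into $O_\delta(1)$ nonempty cells $\mathcal C$, on each of which $(\mu,m)$ is within $\delta$ of a value $(\mu_{\mathcal C},m_{\mathcal C})$.

On a cell, $\sum_j\mu_{\mathcal C,j}b_j$ is $|\mu_{\mathcal C}|$ times a standard Gaussian vector. Replacing $X$ by $XU$, with $U$ an independent Haar matrix, does not change the law. Apply Lemma 3 given $X$ and the $b_j$, with $\zeta=2^{-N}\mathbf 1_{\mathcal C}$. W.h.p. the pressure of (C1) is
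$$\max_{\mathcal C,r}\Big\{\beta\mathcal E_{\mu_{\mathcal C}}(r)+\frac\beta2|m_{\mathcal C}|^2+\Psi_{\mathcal C}(r)\Big\}+O(\delta).\tag{C5}$$

Now realize the field (1) using the same $X$ and the same $\varphi_j$. The vector $(g_i)_{i\le N}$ remains an independent Gaussian after rotation by $U$. So Lemma 3 gives, with the *same* functions $\Psi_{\mathcal C}$,
$$\mathcal P(h)=\max_{\mathcal C,r}\Big\{\beta\mathcal F_{B|e|^2}(r)+\beta A\,e\cdot\mu_{\mathcal C}+\beta\,\psi\cdot m_{\mathcal C}+\Psi_{\mathcal C}(r)\Big\}+O(\delta).\tag{C6}$$
By a finite net, this holds w.h.p. uniformly on compact sets of $(\psi,e,t)$.

Subtract $\beta(|\psi|^2+|e|^2)/2$ from (C6) and maximize. By Lemma 4 and $|m|^2/2=\max_\psi(\psi\cdot m-|\psi|^2/2)$, the result is (C5). Letting $\delta\to0$ and using (F1) and (F4), we get $q_N\to p_{K,L}$.

*Proof of Theorem 1.* In Lemma 2, let $\varepsilon\to0$ and then $\eta\to0$. This gives $p(\Xi^L)\to\sup_Kp_{K,L}$ in probability. By (B1), $p_N$ is asymptotically at least this value for every $L$. By (B2), it is at most this value plus $M\varepsilon$ when $L\ge R^2/\varepsilon^2$. Let $\varepsilon\to0$ and remove the smoothing of $\sigma$. ∎

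We record one more consequence. Apply Lemma 3 with $\zeta(s)=2^{-N}e^{\beta\sum_ih_is_i}$, and Lemma 4 with $\mu=0$ and $t=\sqrt{\alpha_T}$. For any integrable $h$, any $\ell\ge0$ and an independent standard Gaussian $g'$, this gives
$$\mathcal P\big(h+\ell\sqrt{\lambda_0}\,g'\big)-\beta\ell^2/2\le\mathcal P(h).\tag{C7}$$

## Appendix D: Proof of Theorem 2

### 1. Vanishing feature magnetizations

Let $\zeta=2^{-N}\mathbf 1\{\max_k|\mu_k|\le\delta\}$. This weight depends only on $F$ and is nonzero w.h.p. We may assume $\sigma$ is smooth. We must show that $p_\zeta(\Xi)$ is close to $p_{\rm patt}$.

*Upper bound.* By (B2) we may pass to $\Xi^L$, with $L$ large. Cover $\mathcal B$ by the sets $\mathcal A'_{S,\varepsilon}$ with $|S|=K\ge R'^2/\varepsilon^2$.

On the support of $\zeta$, setting the rows of $F$ in $S$ to zero changes (B4) by at most $\kappa_1R'\sqrt K\,\delta N+o(N)$. After doing so, replace $\zeta$ by the uniform weight. The proof of (B6) applies unchanged with these rows equal to zero. It ends in a model with $D-K$ Gaussian features and no binary feature, whose pressure tends to $p_{0,L}$. Hence w.h.p.
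$$p_\zeta(\Xi^L)\le p_{0,L}+M_L\eta+M_{L,\eta}\varepsilon+M_L\sqrt K\,\delta .$$
Choose $\eta$, $\varepsilon$ and $\delta$ small, in this order.

*Lower bound.* Fix $\delta$ and $L$. By (B1), $p_\zeta(\Xi)\ge p_\zeta(\Xi^L)-o(1)$ in probability.

Consider the Gibbs measure of $\Xi^L$ with uniform weight, restricted to $\mathcal A'_{\emptyset,\varepsilon}$. Setting row $k$ of $F$ to zero changes its exponent by at most $\sqrt\beta\kappa_1\varepsilon N+o(N)$, and makes the measure independent of $\mathbf f_k$. Hoeffding's inequality then gives
$$\mathbb E\big\langle\mathbf 1\{|\mu_k|>\delta\}\big\rangle\le2\exp\big(2\sqrt\beta\kappa_1\varepsilon N-\delta^2N/2+o(N)\big).$$
For $\varepsilon$ small enough, the sum over $k$ tends to zero. So $p_\zeta(\Xi^L)\ge p(\Xi^L;\mathcal A'_{\emptyset,\varepsilon})-o(1)$ in probability. Apply (B5) with $K=0$, and take the supremum over $L$.

### 2. Vanishing pattern magnetizations

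By (B1) with $L=0$, $p(\Xi;\mathcal A_{\emptyset,\varepsilon})$ is w.h.p. arbitrarily close to $p_{\rm feat}$ for all small $\varepsilon$. By Appendix A this also holds for non-smooth $\sigma$, with which we now work directly. Let $\zeta=2^{-N}\mathbf 1\{\max_\nu|m_\nu|\le\delta\}$.

If $\zeta(s)>0$, then by (F1) $y$ lies in $\mathcal A_{\emptyset,2\sqrt\beta\delta}$ with conditional probability at least $1/2$. Hence $p_\zeta(\Xi)\le p(\Xi;\mathcal A_{\emptyset,2\sqrt\beta\delta})+o(1)$.

Conversely, on $\mathcal A_{\emptyset,\varepsilon}$, deleting pattern $\nu$ changes the exponent by at most $M\varepsilon N$. Given $F$, the resulting measure is independent of $\boldsymbol\xi_\nu$. By (A3),
$$\mathbb E\big\langle\mathbf 1\{|m_\nu|>\delta\}\big\rangle\le2e^{M\varepsilon N-\delta^2N/M}.$$
For $\varepsilon$ small enough, $p_\zeta(\Xi)\ge p(\Xi;\mathcal A_{\emptyset,\varepsilon})-o(1)$ in probability. Subtracting $p_N$ in both cases proves Theorem 2. ∎

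## Appendix E: Proof of Theorem 3

### 1. Absence of retrieval

Write $h\preceq h'$ if $\mathbb E\phi(h)\le\mathbb E\phi(h')$ for all convex $\phi$. The finite-size pressure is convex in each $h_i$, so $h\preceq h'$ implies $\mathcal P(h)\le\mathcal P(h')$. The order is preserved under sums of independent variables. Conditioning on $\operatorname{sign}g$ shows that
$$\operatorname{sign}g\preceq\sqrt{\pi/2}\,g .$$
Split the last term of (1) into independent Gaussians $\sqrt B\,e_jg_j$. Then each feature and each pattern contributes an independent summand to $h$.

Feature $k$ contributes $e_k(Af_k+\sqrt B\,g_k)$. This is dominated by a centered Gaussian of variance $(\pi A^2/2+B)e_k^2$. By (A1), this variance is at most $\lambda_0e_k^2$ whenever $(\pi/2-1)\sqrt{\alpha_T}\le1$, which holds for $\alpha_T\le3$. By (C7), setting $e_1,\dots,e_K$ to zero then cannot lower the objective in (2). Hence $p=p_{\rm patt}$.

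Pattern $\nu$ contributes $\psi\operatorname{sign}v+Aev+\sqrt B\,eg$, where we omit indices. Suppose $V\preceq ag$ and $V'\preceq bg$ with $a,b>0$. By convexity, $V+V'\preceq(a+b)g$, whatever the dependence between $V$ and $V'$. So the pattern's summand is dominated by a centered Gaussian of variance
$$\big(\sqrt{\pi/2}\,|\psi|+A|e|\big)^2+Be^2 .$$
This is at most $\lambda_0(\psi^2+e^2)$ if $\lambda_0\ge\pi/2$ and $(\lambda_0-\pi/2)(\lambda_0-A^2-B)\ge\pi A^2/2$. By (A1), it suffices that
$$\lambda_0\ge\frac\pi2\big(1+\sqrt{\alpha_T}\big).$$
At $\alpha_T=3/2$ the left side exceeds $3.51$ and the right side is below $3.50$. Their difference increases for larger $\alpha_T$. By (C7), $p=p_{\rm feat}$ for $\alpha_T\ge3/2$. When both conditions hold, all summands can be removed and $p=\mathcal P(0)$.

### 2. Presence of retrieval

Keeping a single configuration in the definition of $\mathcal P$ gives lower bounds. For a feature, take $K=1$, $L=0$, $t=0$, $e=\kappa_1\sqrt{\alpha_T}$ and $s_i=f_i$. For a pattern, take $K=0$, $L=1$, $\psi=1$, $e=0$ and $s_i=\operatorname{sign}v_i$. In both cases $|Xs|^2/N\to\alpha$, so
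$$p\ge\frac\beta2\big(\alpha+\max\{\kappa_1^2\alpha_T,\,1\}\big)-\log2.\tag{E1}$$

For upper bounds we use a Gaussian comparison of Chevet–Gordon type. Write
$$\frac{|Xs|^2}{2N}=\max_{r\ge0,\ |y|=1}\Big\{\frac rN\,(T^{1/2}y)\cdot Zs-\frac{r^2}2\Big\}.$$
With $a=T^{1/2}y$, the process $a\cdot Zs$ has squared increments
$$N|a-a'|^2+(a\cdot a')|s-s'|^2\le N|a-a'|^2+\|T\|\,|s-s'|^2 .$$
Also $\|T\|\to\lambda_0$ and $\operatorname{tr}T/N\to\alpha$. Apply the Sudakov–Fernique inequality at each $r$, then concentration on a net of bounded values of $r$. This gives
$$\mathcal P(h)\le\beta\sup_{r\ge0}\Big\{\mathbb E\big|h+r\sqrt{\lambda_0}\,g'\big|+r\sqrt\alpha-\frac{r^2}2\Big\}.\tag{E2}$$

Put $\ell^2=|\psi|^2+|e|^2+r^2$. The variable $h+r\sqrt{\lambda_0}\,g'$ is the sum of a Gaussian part and an uncorrelated remainder:

- If $K=0$, the remainder is $\sum_\nu\psi_\nu(\operatorname{sign}v_\nu-\kappa_1v_\nu)$, with $L^2$ norm at most $\kappa_*\ell$.
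- If $L=0$, the remainder is $A\sum_ke_kf_k$, with $L^2$ norm at most $\kappa_1\sqrt{\alpha_T}\,\ell$.

By (A2), the Gaussian part has variance at most $\lambda_0\ell^2$. Its mean absolute value is therefore at most $\ell\sqrt{2\lambda_0/\pi}$. Insert these bounds in (E2) and maximize over $\ell$:
$$p_{\rm patt}\le\frac\beta2\Big(\sqrt\alpha+\kappa_*+\sqrt{2\lambda_0/\pi}\Big)^2,\qquad p_{\rm feat}\le\frac\beta2\Big(\sqrt\alpha+\kappa_1\sqrt{\alpha_T}+\sqrt{2\lambda_0/\pi}\Big)^2 .$$
Together with (E1), these prove the second part of Theorem 3. ∎
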